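\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{On the homotopy extension problem for principal bundles and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a smooth closed subvariety of a smooth affine variety $Y$ over an infinite field. We prove that a polynomial homotopy of morphisms $Z\to X$ extends to $Y$ as soon as its initial morphism does, if $X$ is a totally isotropic reductive group, possibly of rank one, or a variety of parabolic subgroups. In characteristic zero the same holds for every homogeneous space of a totally isotropic reductive group whose stabilizer has no simple factor of exceptional type or of type $D_4$. It also holds for principal bundles under classical groups, although these bundles are not homotopy invariant in the anisotropic case.
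\end{abstract}

\section{Introduction}

Let $B$ be a commutative ring, let $A=B/I$, and let $X$ be a $B$-scheme. A \emph{homotopy} over $A$ is a point $h\in X(A[t])$. We say that $X$ has the \emph{homotopy extension property} for $B\to A$ if the map
$$X(B[t])\to X(A[t])\times_{X(A)}X(B),$$
given by reduction modulo $I$ and evaluation at $t=0$, is surjective. Reductive group schemes have connected fibres. The simply connected cover $G^{sc}$ of the derived group of a reductive group $G$ is a product of Weil restrictions of simple groups along finite \'etale maps \cite[XXIV, 5.10]{SGA3}. One calls $G$ \emph{totally isotropic} if each of these simple groups has a fibrewise proper parabolic subgroup.

By the Oka principle, a holomorphic map from a closed subvariety of a Stein manifold to a complex homogeneous space extends holomorphically whenever it extends continuously \cite{Gr,Fo}. The literal algebraic analogue is false \cite{LT}. This leaves the problem of whether the existence of an algebraic extension depends only on the \emph{polynomial} homotopy class of a morphism. For the target $\Aff^2-\{0\}$ it concerns the lifting of unimodular pairs, a question that goes back to Abhyankar \cite{Kr}.

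If a homotopy is induced by a product of elementary unipotent elements, one extends it by lifting the factors. Two classical phenomena block this method. Cohn's matrix \cite{Co} shows that homotopies in $SL_2$ need not be elementary. Parimala's quadratic spaces \cite{Pa} show that homotopies in $SL_n/SO_n$ need not come from $SL_n$ at all. We prove that neither phenomenon obstructs extension.

\begin{thm}\label{Main}
Let $k$ be a field of characteristic zero, $G$ a totally isotropic reductive $k$-group, and $H\subset G$ a closed subgroup, not necessarily connected or reductive. Assume that the geometric simple factors of $H^0/R_u(H)$ have types $A_n$, $B_n$, $C_n$, or $D_n$ with $n\ne4$. Let $Z$ be a smooth closed subvariety of a smooth affine $k$-variety $Y$. Then $G/H$ has the homotopy extension property for $k[Y]\to k[Z]$.
\end{thm}

We deduce this from the next three theorems. \emph{In all three, $k$ is an infinite field, $B$ is any $k$-algebra, and $A=B/I$ is a regular ring.}

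\begin{thm}\label{Groups}
Let $G$ be a reductive $B$-group which is totally isotropic over $B_\m$ for every maximal ideal $\m\supset I$. Then $G$ has the homotopy extension property for $B\to A$.
\end{thm}

\begin{thm}\label{Flags}
Let $G$ be any reductive $B$-group. The scheme of parabolic subgroups of $G$ has the homotopy extension property for $B\to A$. So does $G/L$, for every Levi subgroup $L$ of a parabolic subgroup of $G$.
\end{thm}

Call a reductive group \emph{classical} if each of its simple simply connected factors is the one attached to the unitary group of an Azumaya algebra with involution, of the first or second kind. This covers $SO(q)$ for every quadratic space $q$, and all forms of the types listed in Theorem~\ref{Main}.

\begin{thm}\label{Bundles}
Assume that $k$ has characteristic zero, and let $H$ be a classical $B$-group. Let $E$ be a principal $H$-bundle over $B$ and $\cE$ a principal $H$-bundle over $A[t]$, with an isomorphism $E_A\cong\cE|_{t=0}$. Then there is a principal $H$-bundle over $B[t]$ which restricts to $E$ at $t=0$ and to $\cE$ modulo $I$, compatibly with this isomorphism.
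\end{thm}

\begin{cor}\label{Affine}
Let $k$ be an infinite field and $Z\subset\Aff^n_k$ a smooth closed subvariety.
\par
(i) Let $X$ be a totally isotropic reductive $k$-group, a variety of parabolic subgroups, or a space $G/H$ as in Theorem~\ref{Main}. A morphism $Z\to X$ extends to $\Aff^n_k$ if and only if a chain of homotopies joins it to a constant morphism with value in $X(k)$.
\par
(ii) A unimodular pair over $k[Z]$ lifts to a unimodular pair over $k[x_1,\dots,x_n]$ if and only if its class in the motivic homotopy set $[Z,\Aff^2-\{0\}]_{\Aff^1}$ is trivial.
\end{cor}

\begin{rem}
Isotropy is needed in Theorem~\ref{Groups}: for the compact group $SO_3$ over $\mathbb R$ and $\mathbb R[y]\to\mathbb C$, all homotopies over $\mathbb R[y]$ are constant. Regularity is needed in Theorem~\ref{Bundles}: take $H=\mathbb G_m$ and a cuspidal curve in $\Aff^2$. We have not been able to remove the restriction on types in Theorems~\ref{Main} and~\ref{Bundles}. It is used only to realize $H^{sc}$ inside a Levi subgroup of an isotropic group.
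\end{rem}

The closest earlier results known to us are the following.
\par\smallskip
$\bullet$ Homotopies over regular rings containing a field are elementary for $SL_n$, $n\ge3$, by Suslin and Vorst \cite{Su,Vo}, and for simply connected groups of isotropic rank at least two by Stavrova \cite{St1,St2}. This gives Theorem~\ref{Groups} for those groups. The new case is rank one.
\par\smallskip
$\bullet$ Asok, Hoyois and Wendt \cite{AHW} proved that Nisnevich locally trivial bundles under totally isotropic groups over an infinite field are homotopy invariant. With the previous item, this gives homotopy extension for $G/H$ when the factors of $G$ have rank at least two, $H$ is totally isotropic, and $G\to G/H$ is locally trivial. None of these three conditions is imposed here.
\par\smallskip
$\bullet$ Raghunathan \cite{R} and Fedorov \cite{Fe} constructed non-constant families of principal bundles over the affine line for many anisotropic groups. Theorem~\ref{Bundles} is about extending such families.
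\par\smallskip
Our proof uses a variant of Quillen patching \cite{Q}, the geometric presentation of Panin, Stavrova and Vavilov \cite{PSV}, and Fedorov and Panin's modification of bundles on the projective line \cite{FP}.

\section{Liftable points}

In this section $R$ is a ring, $G$ is an affine $R$-group scheme, and $X$ is an affine $R$-scheme with a $G$-action. Both are of finite presentation.

\begin{lem}\label{Dilation}
Let $C$ be an $R$-algebra, $s\in C$, and let $v$ be a finite set of variables.
\par
(a) Let $\delta\in X(C_s[v])$, and let $\zeta\in X(C)$ map to $\delta(0)$. For large $N$, the point $\delta(s^Nv)$ comes from some $\delta'\in X(C[v])$ with $\delta'(0)=\zeta$.
\par
(b) If $\delta_1,\delta_2\in X(C[v])$ agree at $v=0$ and over $C_s[v]$, then $\delta_1(s^Nv)=\delta_2(s^Nv)$ for large $N$.
\end{lem}

\begin{proof}
The colimit of $C[v]\to C[v]\to\cdots$ under $v\mapsto sv$ is $C\times_{C_s}C_s[v]$. The functor $X$ commutes with filtered colimits and fibre products of algebras.
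\end{proof}

\begin{defn}
We say that $X$ satisfies {\rm(T)} if the following holds. Whenever two points $\zeta,\zeta'\in X(C)$ agree modulo an ideal $J$, there are $c\in1+J$ and $g\in G(C_c)$ such that $g\equiv1\pmod J$ and $g\zeta=\zeta'$ over $C_c$.
\end{defn}

\begin{lem}\label{Transport}
The scheme $X=G$ satisfies {\rm(T)}. If $G$ is reductive and $L$ is a Levi subgroup of a parabolic subgroup $P$, then $G/L$ is affine and satisfies {\rm(T)}.
\end{lem}

\begin{proof}
The first assertion is clear. The scheme $G/L$ is the affine scheme of pairs $(Q,Q^-)$ of opposite parabolic subgroups with $Q$ of the type of $P$. The parabolic subgroups opposite to a given one form a torsor under its unipotent radical \cite[XXVI, 4.3]{SGA3}.

By finite presentation we may localize at $1+J$, so that $J$ lies in the Jacobson radical. Let $(Q,Q^-)$ and $(Q_1,Q_1^-)$ agree modulo $J$. Opposition is an open condition, so $Q_1$ is opposite to $Q^-$. A unique $u\in R_u(Q^-)(C)$ takes $(Q,Q^-)$ to $(Q_1,Q^-)$, and a unique $u'\in R_u(Q_1)(C)$ takes this pair to $(Q_1,Q_1^-)$. By uniqueness, both elements are trivial modulo $J$.
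\end{proof}

\begin{prop}\label{Patching}
Assume {\rm(T)}. Let $B$ be an $R$-algebra, $A=B/I$, $h\in X(A[t])$, and let $\zeta_0\in X(B)$ lift $h(0)$. Suppose that $h$ lifts to $X(B_\m[t])$ for every maximal ideal $\m\supset I$. Then $h$ lifts to a point of $X(B[t])$ with value $\zeta_0$ at $t=0$.
\end{prop}

\begin{proof}
Choose $s_1,\dots,s_r\in B$ generating the unit ideal of $A$, and lifts $\eta_j\in X(B_{s_j}[t])$ of $h$. We construct inductively integers $n_j$ and points $\zeta_j\in X(B[u_1,\dots,u_j])$ such that $\zeta_j(0)=\zeta_0$ and $\zeta_j$ lifts $h(\sum_{i\le j}s_i^{n_i}u_i)$.

Put $C=B[u_1,\dots,u_{j-1}]$ and $\ell=\sum_{i<j}s_i^{n_i}u_i$. Over $C_{s_j}$ the points $\eta_j(\ell)$ and $\zeta_{j-1}$ agree modulo $I$. By (T) there are an element $s\in s_jC$, congruent modulo $I$ to a power $s_j^m$ with $m\ge1$, and $g\in G(C_s)$ with $g\equiv1\pmod I$ and $g\eta_j(\ell)=\zeta_{j-1}$. Apply Lemma~\ref{Dilation}(a) to
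$$\delta(v)=g\,\eta_j(\ell+v)\in X(C_s[v]).$$
We get $\delta'\in X(C[v])$ which maps to $\delta(s^Nv)$ and satisfies $\delta'(0)=\zeta_{j-1}$. Its reduction modulo $I$ agrees with $h(\ell+s_j^{mN}v)$ at $v=0$ and after inverting $s$. By Lemma~\ref{Dilation}(b), the two are equal after a further substitution $v\mapsto s^{N'}v$. Set $\zeta_j=\delta'(s^{N'}u_j)$ and $n_j=m(N+N')$.

Finally, choose $b_i\in B$ with $\sum s_i^{n_i}b_i\equiv1\pmod I$. The required lift is $\zeta_r(b_1t,\dots,b_rt)$.
\end{proof}

\begin{defn}
Let $S$ be an $R$-algebra. A point of $X(S)$ is \emph{liftable} if it comes from $X(R[z_1,\dots,z_n])$ under some $R$-algebra map $R[z_1,\dots,z_n]\to S$.
\end{defn}

Liftable points are preserved by $R$-algebra maps, and they lift along every surjection of $R$-algebras. The liftable elements of $G(S)$ form a subgroup. If $G$ is reductive, this subgroup contains the $S$-points of the unipotent radical of any parabolic $R$-subgroup. Indeed, that radical is a vector bundle as a scheme \cite[XXVI, 2.5]{SGA3}, hence a retract of an affine space.

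\begin{lem}\label{Splitting}
Let $C\to C'$ be an $R$-algebra map and $f\in C$. Assume that $C\to C'/f^NC'$ is surjective for all $N$. Then each liftable $\gamma\in G(C'_f)$ is the product $\alpha\beta$ of the images of liftable elements $\alpha\in G(C')$ and $\beta\in G(C_f)$.
\end{lem}

\begin{proof}
Write $\gamma=F(a/f^m)$ with $F\in G(R[z_1,\dots,z_n])$ and $a\in C'^n$. By Lemma~\ref{Dilation}(a) over the polynomial ring $R[s,u_1,\dots,u_n]$, the element
$$F\big((u+s^Nv)/s^m\big)\,F(u/s^m)^{-1}$$
comes from some $F'\in G(R[s,u,v])$ for large $N$. Write $a=a_0+f^Nb$ with $a_0\in C^n$ and $b\in C'^n$. Take $\alpha=F'(f,a_0,b)$ and $\beta=F(a_0/f^m)$.
\end{proof}

\section{Lifting bundles over a projective line}

We use three known facts.
\begin{itemize}
\item[(P1)] Let $H$ be a reductive group over a field $\kappa$. A generically trivial $H$-bundle on $\Pro^1_\kappa$ is induced from $\cO(1)$ by a cocharacter of $H$. In particular, it is trivial on $\Aff^1_\kappa$ \cite[\S3]{Gi}.
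\item[(P2)] Let $M$ be a semi-simple simply connected group over a Noetherian local ring $S$ containing a field. An $M$-bundle on $\Pro^1_S$ which is trivial on the closed fibre is pulled back from $S$. This is \cite[Thm.~9.6]{PSV}, applied to the simple factors.
\item[(P3)] Let $G$ be a totally isotropic reductive group over a ring $S$. A $G$-bundle on $\Pro^1_S$ which is trivial along the section $\infty$ is trivial on $\Aff^1_S$ \cite[Thm.~4.2]{CF}. This strengthens \cite[Thm.~1.3]{PSV}.
\end{itemize}

Throughout this section, $S'\to S$ is a surjection of Noetherian local algebras over an infinite field, $\kappa$ is their residue field, and $x$ is the coordinate on $\Aff^1$. We fix a monic $f\in S[x]$, with zero scheme $D$.

\begin{prop}\label{BunLift}
Let $M$ be a semi-simple simply connected $S'$-group, not necessarily isotropic. Let $\cF$ be an $M$-bundle on $\Pro^1_S$ with a section $\sigma$ over $\Pro^1_S-D$. Then $\cF$, together with its section $\sigma|_\infty$, lifts to $\Pro^1_{S'}$.
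\end{prop}

\begin{proof}
Choose a finite \'etale cover $\Sigma$ of $\Spec S'$ which splits $M$ \cite[XXIV, 4.1.6]{SGA3}. Since $\kappa$ is infinite, we can embed $\Sigma$ in $\Aff^1_{S'}$ so that $\Sigma_S$ misses $D$. Let $\pi$ be its monic equation. Let $\hat S'$, $\hat S$, $\hat\kappa$ be the $\pi$-adic completions of $S'[x]$, $S[x]$, $\kappa[x]$. These are semi-local rings. They are $\cO(\Sigma)$-algebras, because $\Sigma$ is \'etale, so $M$ is split over them. Denote by $E(-)$ the subgroup of $M(-)$ generated by root elements. It equals $M(-)$ on semi-local rings, and it takes surjections to surjections.

For $\alpha\in M(\hat S_\pi)$, formal gluing \cite{MB} gives a bundle $\cF(\alpha)$ which equals $\cF$ outside $\Sigma$ and for which $\sigma\alpha$ is a section over $\hat S$.

We claim that $\cF_\kappa$ is trivial outside $\Sigma_\kappa$. By (P1) it is induced from a split torus. This torus lies in a split semi-simple simply connected subgroup of $M_\kappa$ \cite[7.2]{BT1}, \cite[4.6]{BT2}. Zariski locally trivial bundles under such a subgroup are trivial on a regular affine curve \cite{Ha}, which proves the claim.

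Hence $\cF_\kappa(\bar\alpha)$ is trivial for some $\bar\alpha\in M(\hat\kappa_\pi)=E(\hat\kappa_\pi)$. Lift $\bar\alpha$ to $\alpha\in E(\hat S_\pi)$. By (P2), the bundle $\cF(\alpha)$ has a global section $\tau$ which agrees with $\sigma$ at $\infty$. Over $\hat S$ we have $\tau=\sigma\alpha g$ with $g\in M(\hat S)=E(\hat S)$. Thus
$$\sigma g=\tau\alpha_1,\qquad\text{where }\alpha_1=g^{-1}\alpha^{-1}g\in E(\hat S_\pi).$$
Since $\sigma g$ is a section of $\cF$ over $\hat S$, the bundle $\cF$ is the modification of the trivial bundle by $\alpha_1$. Lift $\alpha_1$ to $E(\hat S'_\pi)$ and modify the trivial bundle on $\Pro^1_{S'}$ by this lift.
\end{proof}

From now until the end of Section~\ref{Construction}, $G$ is a simple simply connected group with a pair of opposite proper parabolic subgroups $P^\pm$. We let $H$ be either the trivial group or $L=P^+\cap P^-$, and we put $X=G/H$, with base point $o$. The derived group $M$ of $H$ is simply connected.

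\begin{prop}\label{Horrocks}
Let $G,P^\pm$ be defined over $S'$. Let $\xi\in X(S[x])$, and let $\cF_\xi=\{g:go=\xi\}$ be the corresponding $H$-bundle on $\Aff^1_S$. Let $\beta\in G(S[x]_f)$ be liftable, with $\xi=\beta o$ over $S[x]_f$. Assume that the section of $\cF_\xi/M$ defined by $\beta$ extends to $\Aff^1_S$. Then $\xi$ lifts to $X(S'[x])$.
\end{prop}

\begin{proof}
Extend $\cF_\xi$ to a bundle $\cF$ on $\Pro^1_S$ by declaring $\beta$ to be a section over $\Pro^1_S-D$. By the last assumption, $\cF$ with this section is induced from an $M$-bundle. Proposition~\ref{BunLift} lifts $\cF$, with its section at $\infty$, to an $H$-bundle $\cF'$ on $\Pro^1_{S'}$.

The bundle $\cG=\cF\times^HG$ has a tautological section $s$ over $\Aff^1_S$, and $s\beta$ extends to $\Pro^1_S-D$. Lift $f$ to a monic $f'$ and $\beta$ to $\beta'\in G(S'[x]_{f'})$. Gluing trivial bundles by $\beta'$ gives a lift $\cG'$ of $\cG$. It has a section $s'$ over $\Aff^1_{S'}$ lifting $s$, and a section at $\infty$ lifting the given one.

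We now have two lifts of $\cG$, namely $\cF'\times^HG$ and $\cG'$. By Milnor patching \cite{Fer} they define a $G$-bundle on the projective line over $S'\times_SS'$, which is trivial along $\infty$. By (P3) it is trivial on the affine line. So the two lifts have sections $s_1$ and $s_2$ over $\Aff^1_{S'}$ with the same reduction. Write $s'=s_2b$ with $b\in G(S'[x])$. Then $s_1b$ is a section of $\cF'\times^HG$ lifting $s$. In the trivialization given by $s_1b$, the subbundle $\cF'$ is a point of $(G/H)(S'[x])$, and this point lifts $\xi$.
\end{proof}

\section{A geometric presentation}

The following statement is the geometric construction of \cite[\S\S6--7]{PSV}, based on Theorems~3.4 and~3.6 and Remark~3.5 of that paper. It is trivial if $a$ is invertible at $z$.

\begin{prop}\label{Presentation}
Let $V$ be a smooth irreducible affine variety over an infinite field $k$, let $\cO$ be its local ring at a closed point $z$, and let $0\ne a\in k[V]$. Let $G$ be a simple simply connected $V$-group. There are an integral affine scheme $W$, \'etale over $\Aff^1_\cO$, with projection $p:W\to\Spec\cO$, a section $\Delta$ of $p$, a morphism $q:W\to V$, a monic $f\in\cO[x]$, and an isomorphism $\Phi:p^*G\to q^*G$, such that:
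\par
(i) $q\Delta$ is the canonical morphism, and $\Delta^*\Phi$ is the identity;
\par
(ii) $W\to\Aff^1_\cO$ is an isomorphism over $\{f=0\}$;
\par
(iii) $q^*a$ is invertible on $W_f$.
\end{prop}

\begin{lem}\label{Equate}
If $P^\pm$ are opposite parabolic subgroups of $G$, one may also require that $\Phi(p^*P^\pm)=q^*P^\pm$.
\end{lem}

\begin{proof}
The pairs $p^*P^\pm$ and $\Phi^{-1}(q^*P^\pm)$ agree along $\Delta$, so they have the same type. The closed subschemes $\Delta(\Spec\cO)$ and $\{f=0\}$ of $W$ have finitely many closed points. Over the semi-local ring at these points, some $e$ conjugates the first pair to the second \cite[XXVI, 5.2 and 1.8]{SGA3}. Shrink $W$ to an affine neighbourhood of these points on which this holds. It still contains both subschemes, so (i)--(iii) persist. The element $\Delta^*e$ normalizes $P^\pm$. Replacing $e$ by $e\cdot p^*(\Delta^*e)^{-1}$, we get $\Delta^*e=1$. Now replace $\Phi$ by $\Phi\circ\operatorname{Int}(e)$.
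\end{proof}

\section{Main construction}\label{Construction}

\begin{thm}\label{Key}
Let $k$ be an infinite field, and let $G,P^\pm$ be defined over a $k$-algebra $R$. Let $A$ be an $R$-algebra which is a regular ring. Then every $h\in X(A[t])$ with $h(0)=o$ is liftable.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to a local ring.} By Popescu's theorem \cite{Po}, $A$ is a filtered colimit of smooth algebras over any perfect subfield $k_1$ of $k$. Hence all the data descend to a map from a finitely generated $k_1$-algebra to a smooth one. Take $k_1$ infinite if possible. Otherwise $k$ contains some $\mathbb F_p(u)$; take $k_1=\mathbb F_p$ and then extend scalars to $\mathbb F_p(u)$. After changing $k$, we may thus assume that $R$ is finitely generated and $A$ is smooth over $k$.

Choose a surjection $B_0=R[z_1,\dots,z_n]\to A$. By Proposition~\ref{Patching} it suffices to lift $h$ along $B[t]\to\cO[t]$, where $B\to\cO$ is the localization of $B_0\to A$ at a closed point $z$ of $\Spec A$. Let $V$ be the component containing $z$, and let $K=k(V)$.

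\smallskip
\emph{Step 2: the generic point.} The $H$-bundle $\cF_h$ on $\Aff^1_K$ is generically trivial, since pairs of opposite parabolic subgroups of a given type are conjugate over a field. It therefore extends to $\Pro^1_K$, and it is trivial by (P1). So $h=\gamma o$ with $\gamma\in G(K[t])$, and we may take $\gamma(0)=1$.

Let $E_P(-)$ denote the subgroup generated by the points of $R_u(P^\pm)$. Margaux's theorem gives $G(K[t])=G(K)E_P(K[t])$; see \cite{Ma}, \cite[Thm.~3.1]{St1}, and \cite{PS} for independence of $P$. Evaluation at $t=0$ shows that $\gamma\in E_P(K[t])$. Hence, for some non-zero $a\in k[V]$, we have $\gamma\in E_P(k[V]_a[t])$ and $h=\gamma o$ over $k[V]_a[t]$.

\smallskip
\emph{Step 3: passage to an affine line.} Apply Proposition~\ref{Presentation} and Lemma~\ref{Equate}. Put
$$C=\cO[t][x],\qquad C'=\Gamma(W,\cO_W)[t],$$
and regard $C'$ as an $R$-algebra through $p$. Pulling back by $q$ and applying $\Phi^{-1}$, we obtain $h_W\in X(C')$ and $\gamma_W\in E_P(C'_f)$ with
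$$h_W=\gamma_Wo\ \text{ over }C'_f,\qquad\gamma_W|_{t=0}=1,\qquad\Delta^*h_W=h.$$
Since $C\to C'$ is \'etale and an isomorphism modulo $f$, it is an isomorphism modulo every $f^N$, and $C=C'\times_{C'_f}C_f$.

By Lemma~\ref{Splitting}, $\gamma_W=\alpha\beta$ with liftable $\alpha\in G(C')$ and $\beta\in G(C_f)$. Their values $\alpha_0,\beta_0$ at $t=0$ are mutually inverse. Replacing $\alpha,\beta$ by $\alpha\alpha_0^{-1},\beta_0^{-1}\beta$, we may assume that both equal $1$ at $t=0$. The points $\alpha^{-1}h_W$ and $\beta o$ now glue to a point $\xi\in X(C)$, with $\xi|_{t=0}=o$.

\smallskip
\emph{Step 4: lifting $\xi$.} The quotient $\cF_\xi/M$ is a bundle under the torus $T=H/M$ over $\cO[x][t]$, with a canonical section at $t=0$. Bundles under groups of multiplicative type are homotopy invariant over regular rings \cite[Lemma~2.4]{CTS}, so this section extends to a global one. Its ratio with the section defined by $\beta$ lies in $T(\cO[x]_f[t])=T(\cO[x]_f)$ and equals $1$ at $t=0$. The two sections therefore coincide.

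Proposition~\ref{Horrocks} now applies to each localization $S'\to S$ of $B[t]\to\cO[t]$ at a maximal ideal containing the kernel, and lifts $\xi$ to $S'[x]$. Choose $c\in k$ with $f(c)\in\cO^\times$. The point $\xi|_{x=c}=(\beta|_{x=c})o$ lifts to $B[t]$. By Proposition~\ref{Patching}, with $x-c$ as the homotopy parameter, $\xi$ lifts to $X(B[t][x])$.

Let $x_0=\Delta^*x\in\cO$. Then
$$h=(\Delta^*\alpha)\cdot\xi|_{x=x_0}.$$
The first factor is liftable. The second lifts to $B[t]$, since $\xi$ and $x_0$ lift. Hence $h$ lifts to $B[t]$.
\end{proof}

\section{Proofs of Theorems \ref{Groups} and \ref{Flags}}

\begin{proof}[Proof of Theorem~\ref{Groups}]
Let $h\in G(A[t])$ be given with a lift of $h(0)$. After translation, $h(0)=1$. By Proposition~\ref{Patching} we may assume that $B$ is local, and it is enough to find any lift of $h$.

Let $T$ be the radical of $G$. The central isogeny $G^{sc}\times T\to G$ pulls back under $h$ to a bundle under a group of multiplicative type, trivial at $t=0$. This bundle is trivial by \cite[Lemma~2.4]{CTS}. As $T(A[t])=T(A)$, the homotopy $h$ comes from a homotopy in $G^{sc}$ starting at $1$. Write $G^{sc}=\prod R_{B_i/B}G_i$ with $B_i$ finite \'etale over $B$ and $G_i$ simple and isotropic. The rings $B_i/IB_i$ are regular. Theorem~\ref{Key}, with $R=B_i$ and $H=1$, lifts each component.
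\end{proof}

\begin{proof}[Proof of Theorem~\ref{Flags}]
First consider $G/L$. The given lift of $h(0)$ is a pair of opposite parabolic subgroups, which we may take as the base point. By Lemma~\ref{Transport} and Proposition~\ref{Patching} we may assume that $B$ is local. Then $G/L=\prod R_{B_i/B}(G_i/L_i)$, where $G_i$ is simple and simply connected and $L_i$ is a Levi subgroup. Either $L_i=G_i$, or Theorem~\ref{Key} applies to $G_i/L_i$.

Now let $Q$ be a parabolic subgroup over $A[t]$ whose value at $t=0$ lifts to a parabolic subgroup $P$ over $B$. Choose a Levi subgroup $L$ of $P$. Over an affine base, Levi subgroups exist and are conjugate under the unipotent radical \cite[XXVI, 2.3 and 1.8]{SGA3}. Since $R_u(Q)$ is a vector bundle as a scheme, its points at $t=0$ extend to $A[t]$. So $Q$ has a Levi subgroup equal to $L_A$ at $t=0$. This gives a homotopy in $G/L$. Lift it, and take the image in $G/P$.
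\end{proof}

\section{Classical groups: proofs of Theorems \ref{Bundles} and \ref{Main}, and of Corollary \ref{Affine}}

For a $\mathbb Q$-algebra $C$ and a $C$-group $H$, let $\cN(C,H)$ be the set of isomorphism classes of $H$-bundles over $C[t]$ equipped with a section at $t=0$.

\begin{lem}\label{Isogeny}
Let $H$ be a reductive $C$-group.
\par
(a) Central isogenies induce bijections on $\cN(C,-)$.
\par
(b) If $C$ is regular, then $\cN(C,H^{sc})\to\cN(C,H)$ is bijective.
\par
(c) If $C$ is regular and $H$ is totally isotropic, then $\cN(C,H)$ is trivial.
\end{lem}

\begin{proof}
The kernel $\mu$ of a central isogeny is finite \'etale, and restriction to $t=0$ gives $H^i(C[t],\mu)=H^i(C,\mu)$ for all $i$ \cite[XV, 2.2]{SGA4}. Thus a $\mu$-gerbe over $C[t]$ neutralized at $t=0$ has a compatible neutralization, unique up to isomorphism. This proves (a). Apply (a) to $H^{sc}\times T\to H$, where $T$ is the radical, and use \cite[Lemma~2.4]{CTS} to get (b).

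For (c), part (b) and Shapiro's lemma reduce us to an isotropic simple simply connected group over a regular domain containing $\mathbb Q$. For such a group, a bundle over $C[t]$ which is trivial at $t=0$ is trivial \cite[Cor.~1.7]{PSV}. A global section can be adjusted by $H(C)$ to match the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bundles}]
Twisting by $E$ preserves the class of classical groups. So we must show that $\cN(B,H)\to\cN(A,H)$ is surjective. By Lemma~\ref{Isogeny}(b) and Shapiro's lemma, we may assume that $H$ is simple and simply connected, attached to an Azumaya algebra with involution $(\mathcal A,\tau)$.

Let $G$ be the simple simply connected group attached to the hermitian space $\langle1\rangle\perp\mathbb H$ over $(\mathcal A,\tau)$, where $\mathbb H$ is the hyperbolic plane. The stabilizers of the two isotropic lines of $\mathbb H$ are opposite proper parabolic subgroups. Let $L$ be their intersection. Action on the summand $\langle1\rangle$ gives homomorphisms
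$$H\to L\to H^{ad}$$
whose composite is the canonical isogeny.

Let $\cE\in\cN(A,H)$. By Lemma~\ref{Isogeny}(c) its image in $\cN(A,G)$ is trivial. Its image in $\cN(A,L)$ is therefore the pull-back of $G\to G/L$ along a homotopy $h\in(G/L)(A[t])$ starting at the base point. By Theorem~\ref{Flags}, $h$ lifts to a homotopy over $B$ starting at the base point. Hence the image of $\cE$ in $\cN(A,L)$ lifts to $B$, and so does its image in $\cN(A,H^{ad})$. By Lemma~\ref{Isogeny}(a), over both $A$ and $B$, the class $\cE$ itself lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Write $H=R_u(H)\rtimes H_0$. The morphism $G/H_0\to G/H$ is a torsor under a unipotent group scheme which, in characteristic zero, is a vector bundle as a scheme. Over an affine base it has sections, and sections over a closed subscheme extend. We may therefore replace $H$ by $H_0$ and assume that $H^0$ is reductive.

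Put $B=k[Y]$ and $A=k[Z]$. Let $h\in(G/H)(A[t])$, and let $\zeta\in(G/H)(B)$ lift $h(0)$. Pulling back $G\to G/H$ gives $H$-bundles $\cE$ over $A[t]$ and $E$ over $B$. Twisting by $E$ turns $\cE$ into an element of $\cN(A,H')$, where $H'=\operatorname{Aut}(E)$. In characteristic zero, finite \'etale covers of $\Aff^1_A$ come from $A$, so this element comes from $\cN(A,H'^0)$. The group $H'^0$ is classical by the assumption on types. Theorem~\ref{Bundles} thus gives an $H$-bundle $\cE'$ over $B[t]$ extending both $\cE$ and $E$.

By Lemma~\ref{Isogeny}(c), the $G$-bundle $\cE'\times^HG$ has a section which extends the tautological section of $E\times^HG$. It defines $h'\in(G/H)(B[t])$ with $h'(0)=\zeta$. The homotopies $h$ and $h'_A$ arise from two trivializations of $\cE\times^HG$ which agree at $t=0$. So $h=\gamma h'_A$ with $\gamma\in G(A[t])$ and $\gamma(0)=1$. By Theorem~\ref{Groups}, $\gamma$ lifts to $\gamma'\in G(B[t])$ with $\gamma'(0)=1$. The required extension is $\gamma'h'$.
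\end{proof}

\begin{proof}[Proof of Corollary~\ref{Affine}]
A morphism defined on $\Aff^n_k$ is homotopic to its value at the origin by scaling. Conversely, a constant morphism extends, and we extend the homotopies of a chain one at a time by Theorems~\ref{Main}--\ref{Flags}. This proves (i).

The first row gives a $\mathbb G_a$-bundle $SL_2\to\Aff^2-\{0\}$. It is an $\Aff^1$-weak equivalence, and a unimodular pair lifts if and only if a completion of it in $SL_2(k[Z])$ does. By \cite{AHW}, the set $[Z,SL_2]_{\Aff^1}$ is the quotient of $SL_2(k[Z])$ by chains of homotopies. Every element of $SL_2(k)$ is elementary, hence homotopic to $1$. So (ii) follows from (i).
\end{proof}

\end{document}
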